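\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bA}{{\bf A}}
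\newcommand{\bB}{{\bf B}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bX}{{\bf X}}

\begin{document}

\title[Optimal And\^o inequalities on noncommutative varieties]
{Optimal And\^o inequalities and inner dilations on noncommutative varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bT_1$ and $\bT_2$ be commuting row contractions in the noncommutative varieties of two nonzero ideals. Popescu bounded $\|p(\bT_1,\bT_2)\|$ by the smaller of two norms, each computed in an analytic dilation that respects one of the ideals. We construct one analytic dilation whose compression to both varieties is contained in every analytic dilation and in every isometric dilation of the pair. The resulting And\^o type inequality is the best of its kind, for all matrix polynomials at once. It is an equality as soon as one of the rows is a strict contraction. In that case, and whenever both defect operators have closed range, the dilation consists of two commuting shifts.

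For pure rows with finite defects, we determine all finite multiplicities that a dilation by two commuting shifts can have. Such a dilation always exists if each row has at least two entries. This leads to an analogue of distinguished varieties for the bi-ball, and to an inner universal model which is a direct sum of models of finite multiplicity.
\end{abstract}

\maketitle

\section*{Introduction}

And\^o \cite{An} dilated two commuting contractions to two commuting isometries, and so extended von Neumann's inequality to the bidisk:
$$\|p(T_1,T_2)\|\le \|p\|_{\DD^2}.$$
When more is known about the pair, the right-hand side can be lowered. Agler and McCarthy \cite{AM} replaced the bidisk by a distinguished variety for matrices without unimodular eigenvalues, and Das and Sarkar \cite{DS} did the same for pure contractions with finite defects. Popescu \cite{Po} lowered the bound again by using the relations satisfied by $T_1$ or by $T_2$, and he did so for row contractions. In this paper we find the best inequality of that kind.

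We first describe the result for commuting contractive matrices $T_1,T_2$ with spectra in $\DD$ and minimal polynomials $q_1,q_2$. We construct commuting unilateral shifts $V_1,V_2$ whose compressions $M_1,M_2$ to
$$\ker q_1(V_1)^*\cap\ker q_2(V_2)^*$$
satisfy $\|p(T_1,T_2)\|\le\|p(M_1,M_2)\|$. This bound is at most each of Popescu's bounds, however the dilations behind them are chosen. If $\|T_1\|<1$ or $\|T_2\|<1$, nothing is lost: $(M_1,M_2)$ is unitarily equivalent to $(T_1,T_2)$.

For the general statement we use the notation of \cite{Po}. The full Fock space $F^2(H_n)$ has an orthonormal basis $\{e_\alpha\}$ indexed by the words in $g_1,\dots,g_n$, and $1$ is the vector of the empty word. The left and right creation operators form rows $\bS=[S_1,\dots,S_n]$ and $\bR$, and $F_n^\infty$ is the WOT-closed unital algebra generated by the $S_i$. A row contraction $\bX=[X_1,\dots,X_n]$ has defect operator $\Delta_\bX=(I-\sum X_iX_i^*)^{1/2}$ and defect space $\cD_\bX=\overline{\operatorname{ran}}\,\Delta_\bX$. It is {\it pure} if $\sum_{|\alpha|=l}X_\alpha X_\alpha^*\to0$ strongly. A {\it shift} is a pure row isometry, that is, a copy of some $\bS\otimes I_\cE$. Its multiplicity is $\dim\cE$.

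For a proper WOT-closed two-sided ideal $J\subset F_n^\infty$, the variety $\cV_J$ consists of the pure row contractions annihilated by $J$. Its universal models $\bB$ and $\bW$ are the compressions of $\bS$ and $\bR$ to $\cN_J=F^2(H_n)\ominus\overline{JF^2(H_n)}$.

Fix $n_1,n_2\ge1$. By a {\it pair} we mean an element $\bT=(\bT_1,\bT_2)$ of the closed bi-ball: each $\bT_k=[T_{k,1},\dots,T_{k,n_k}]$ is a row contraction, and $T_{1,i}T_{2,j}=T_{2,j}T_{1,i}$. A pair $\bX$ is a {\it dilation} of $\bT$, written $\bT\preceq\bX$, if there is an isometry $L$ with $LT_{k,i}^*=X_{k,i}^*L$ for all $k,i$. Then
$$\|p(\bT)\|\le\|p(\bX)\|$$
for every matrix $p$ of noncommutative polynomials. The dilation is {\it analytic} if one of its rows is a shift. The other row is then a contractive multi-analytic operator $\psi(\bR)$. A pair in which both rows are shifts is a {\it bi-shift}.

Given ideals $J=(J_1,J_2)$, let $\bP_J$ be the class of pairs with $\bT_1\in\cV_{J_1}$ and $\bT_2\in\cV_{J_2}$. Popescu's inequality for $\bT\in\bP_J$ is
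\begin{equation}\label{pop}
\|p(\bT)\|\le\min\big\{\|p(\bB_1\otimes I,\psi_1(\bW_1))\|,\ \|p(\psi_2(\bW_2),\bB_2\otimes I)\|\big\}.
\end{equation}
The two models are compressions of analytic dilations to spaces $\cN_{J_k}\otimes\cE$. Each is required to satisfy only one set of constraints, each depends on an arbitrary choice of a unitary operator, and the $\psi_k$ are only known to be contractive in general.

For any pair $\bX$, let $\bX^J$ be its largest compression to a co-invariant subspace that belongs to $\bP_J$. Our main result, Theorem \ref{main}, says that if $J_1$ and $J_2$ are nonzero, then {\it every} $\bT\in\bP_J$ has an analytic dilation $\bV$ such that
$$\bT\preceq\bV^J\preceq\bX^J\qquad\text{for every dilation $\bX$ of $\bT$ with at least one isometric row.}$$
Thus $\|p(\bT)\|\le\|p(\bV^J)\|$ refines \eqref{pop}, and no other choice of dilation does better. The competitors include the isometric dilations of Solel \cite{So} and of Davidson, Power and Yang \cite{DPY}. Moreover:
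\begin{itemize}
\item If one row of $\bT$ is a strict contraction, then $\bV$ is a bi-shift and $\bV^J\cong\bT$.
\item If both defect operators have closed range, then $\bV$ is a bi-shift.
\item If $n_1,n_2\ge2$, the defects are finite, and each $J_k$ contains a nonzero polynomial, then $\bV$ can be taken of finite multiplicities. This covers the commutator ideals, whose model is the Drury--Arveson space.
\end{itemize}

Section 1 treats dilations by bi-shifts. Theorem \ref{mult} lists their possible finite multiplicities, with no need for the condition $d_1+n_1d_2=d_2+n_2d_1$ imposed on the defects in \cite[Theorem 2.2]{Po}. The transfer function method is that of \cite{AM,DS,Po}. For $n_1=n_2=1$, S.~Sarkar \cite{Sar} obtained bi-shift dilations for pure contractions with finite defects and for pure partial isometries. The Berger--Coburn--Lebow model \cite{BCL} was extended to rows in \cite{STV}, and Saini \cite{Sai} studies commuting pure rows that admit a canonical model of that type. We claim no novelty for the case in which the defect spaces need not be enlarged.

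Section 2 contains the main theorem. The idea of imposing constraints on a dilation goes back to \cite{Po-var}. For $n_1=n_2=1$ and finite defects, Clou\^atre and Kumar \cite{CK} study a constrained co-extension attached to the annihilator of the pair. The new point here is that the dilation can be chosen so that the constraints remove everything that is not forced by $\bT$.

Section 3 shows by examples that the improvement over \eqref{pop} is strict and that the hypotheses of the three statements above cannot simply be omitted. It also takes up the questions of \cite{Po} about distinguished varieties and about an isometric universal model.

\section{And\^o type dilations by commuting shifts}

In this section, we attach a pair to each contractive colligation and give conditions under which it is a bi-shift. We then find the possible multiplicities when the defects are finite.

We use two standard facts. First, let $\bX$ be a pure row contraction and let $\Xi$ be an operator with values in $\cE$ such that $\Xi^*\Xi=\Delta_\bX^2$. The {\it Poisson kernel}
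$$Kx=\sum_\alpha e_\alpha\otimes\Xi X_\alpha^*x$$
is an isometry with $KX_i^*=(S_i^*\otimes I)K$. If $\bX\in\cV_J$, its range lies in $\cN_J\otimes\cE$ (see \cite{Po-poi,Po-var}). If $\bX$ is a shift, $\cE=\cD_\bX$ and $\Xi=\Delta_\bX$, then $K$ is unitary.

Second, a row isometry $\bX$ on $\cK$ has a Wold decomposition \cite{Po-iso}. The subspace
$$\cC(\bX)=\bigcap_l\bigoplus_{|\alpha|=l}X_\alpha\cK$$
reduces $\bX$. Its orthogonal complement consists of the vectors $x$ with $\sum_{|\alpha|=l}\|X_\alpha^*x\|^2\to0$, and there $\bX$ is a shift.

Let $\cE_1,\cE_2$ be Hilbert spaces and let
$$U:\cE_1\oplus\cE_2^{(n_1)}\to\cE_2\oplus\cE_1^{(n_2)}$$
be a contraction. A {\it solution} of $U$ is a triple $(\bX,\Xi_1,\Xi_2)$, where $\bX$ is a pair, $\Xi_k$ takes values in $\cE_k$, $\Xi_k^*\Xi_k=\Delta_{\bX_k}^2$, and
\begin{equation}\label{sol}
U\big(\Xi_1x,(\Xi_2X_{1,i}^*x)_i\big)=\big(\Xi_2x,(\Xi_1X_{2,j}^*x)_j\big)\qquad\text{for all }x.
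\end{equation}
Write the $\cE_2$-component of $U(\xi,(\eta_i)_i)$ as $C\xi+\sum_iD_i\eta_i$, and set
$$\bD(U)=[D_1,\dots,D_{n_1}],\qquad Q=\text{SOT-}\lim_{l\to\infty}\sum_{|\alpha|=l}D_\alpha D_\alpha^*.$$
We have $Q=\sum_iD_iQD_i^*$. Iterating gives $Q\le\|Q\|Q$, so
\begin{equation}\label{01}
\text{either $\bD(U)$ is pure or }\|Q\|=1.
\end{equation}
Every notion has a {\it mirror image}, obtained by interchanging the indices $1,2$ and replacing $U$ by $U^*$. Thus $\bD(U^*)$ is a row of $n_2$ operators on $\cE_1$. If $U$ is unitary, the mirror image of a solution of $U$ is a solution of $U^*$.

Put $\cK=F^2(H_{n_1})\otimes\cE_1$ and $V_{1,i}=S_i\otimes I$, and let $\Pi:\cK\to\cE_1$ take the constant coefficient. Since $CC^*\le I-\sum D_iD_i^*$, the formula $\Gamma(e_\alpha\otimes\xi)=D_\alpha C\xi$ defines a contraction $\Gamma:\cK\to\cE_2$, and
\begin{equation}\label{gam}
\Gamma=C\Pi+\sum_iD_i\Gamma V_{1,i}^*,\qquad
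\Gamma\Gamma^*=\sum_\alpha D_\alpha CC^*D_\alpha^*\le I-Q.
\end{equation}
The last inequality is an equality if $U$ is a co-isometry.

Parts (i) and (ii) of the next lemma are a form of the dilation theorem in \cite[Section 1]{Po}. Part (iv) is a row version of a known criterion for commuting isometries (see \cite{Sar}). We include the proof because we need arbitrary contractions $U$.

\begin{lemma}\label{model}
There is a pair $\bV_U=(\bV_1,\bV_2)$ on $\cK$, with $\bV_1=\bS\otimes I_{\cE_1}$, that has the following properties.
\begin{enumerate}
\item[(i)] If $U$ is unitary, then $(\bV_U,\Pi,\Gamma)$ is a solution of $U$.
\item[(ii)] Let $(\bX,\Xi_1,\Xi_2)$ be a solution of $U$ with $\bX_1$ pure, and let $K$ be the Poisson kernel of $(\bX_1,\Xi_1)$. Then $\Gamma K=\Xi_2$, and $K$ implements $\bX\preceq\bV_U$.
\item[(iii)] If $U$ is a co-isometry and $\bD(U)$ is pure, then $\bV_2$ is a row isometry.
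\item[(iv)] If $U$ is unitary and both $\bD(U)$ and $\bD(U^*)$ are pure, then $\bV_U$ is a bi-shift of multiplicities $(\dim\cE_1,\dim\cE_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $ux=(\Pi x,(\Gamma V_{1,i}^*x)_i)$. By \eqref{gam}, $Uux=(\Gamma x,(w_jx)_j)$ for certain operators $w_j:\cK\to\cE_1$. Hence
$$\|\Gamma x\|^2+\sum_j\|w_jx\|^2\le\|\Pi x\|^2+\sum_i\|\Gamma V_{1,i}^*x\|^2.$$
Apply this to $V_{1,\alpha}^*x$, sum over $|\alpha|<l$, and let $l\to\infty$. The terms containing $\Gamma$ telescope, and we obtain
$$\|\Gamma x\|^2+\sum_j\sum_\alpha\|w_jV_{1,\alpha}^*x\|^2\le\|x\|^2,$$
with equality if $U$ is unitary. Therefore
$$V_{2,j}^*x:=\sum_\alpha e_\alpha\otimes w_jV_{1,\alpha}^*x$$
defines a row contraction $\bV_2$. It commutes with $\bV_1$, and $\Pi V_{2,j}^*=w_j$. This proves (i).

In (ii), the first component of \eqref{sol} reads $\Xi_2=C\Xi_1+\sum_iD_i\Xi_2X_{1,i}^*$. Thus
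$$\Xi_2x=\sum_{|\alpha|<l}D_\alpha C\Xi_1X_{1,\alpha}^*x+\sum_{|\alpha|=l}D_\alpha\Xi_2X_{1,\alpha}^*x.$$
The last sum has norm at most $(\sum_{|\alpha|=l}\|X_{1,\alpha}^*x\|^2)^{1/2}$, which tends to zero. So $\Xi_2=\Gamma K$, and $uKx$ is the argument of $U$ in \eqref{sol}. It follows that $w_jK=\Xi_1X_{2,j}^*$, and then $V_{2,j}^*K=KX_{2,j}^*$.

In (iii), $\Gamma$ is a co-isometry by \eqref{gam}. Hence so are $u$ and the column $(w_j)_j=(\Pi V_{2,j}^*)_j$. This means that $\bV_2$ preserves the norm of each vector $(1\otimes\xi_j)_j$. As it commutes with $\bV_1$, it preserves the norm of each $(e_\alpha\otimes\xi_j)_j$. The vectors whose norm is preserved by a contraction form a closed subspace, so $\bV_2$ is isometric.

In (iv), $\Delta_{\bV_2}^2=\Gamma^*\Gamma$ has rank $\dim\cE_2$. It remains to show that $\cC=\cC(\bV_2)$ is zero. The operators $V_{2,j}^*$ leave $1\otimes\cE_1$ invariant and act there as the adjoints of the entries of $\bD(U^*)$. Hence $\cC\perp1\otimes\cE_1$. If $x\in\cC$, then each $V_{2,\beta}^*x$ lies in $\cC$, and so
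$$x=\sum_{|\beta|=l}V_{2,\beta}V_{2,\beta}^*x=\sum_iV_{1,i}\sum_{|\beta|=l}V_{2,\beta}V_{1,i}^*V_{2,\beta}^*x$$
for every $l$. This shows that $V_{1,i}^*x\in\cC$. Consequently $\Pi V_{1,\alpha}^*x=0$ for all $\alpha$, and $x=0$.
\end{proof}

Now let $\bT$ be a pair on $\cH$. Write $\Delta_k=\Delta_{\bT_k}$, $\cD_k=\cD_{\bT_k}$ and $d_k=\dim\cD_k$. The {\it And\^o isometry} of $\bT$ is given by
$$U_\bT\big(\Delta_1h,(\Delta_2T_{1,i}^*h)_i\big)=\big(\Delta_2h,(\Delta_1T_{2,j}^*h)_j\big),\qquad h\in\cH.$$
Both vectors have squared norm $\|h\|^2-\sum_{i,j}\|T_{1,i}^*T_{2,j}^*h\|^2$. Let $\cL_1$ and $\cL_2$ be the closures of the domain and the range, and put
$$\cZ_1=(\cD_1\oplus\cD_2^{(n_1)})\ominus\cL_1,\qquad \cZ_2=(\cD_2\oplus\cD_1^{(n_2)})\ominus\cL_2.$$
Given spaces $\cE_k=\cD_k\oplus\cF_k$, the contractive extensions of $U_\bT$ are the operators $U=U_\bT\oplus\Omega$, where
\begin{equation}\label{om}
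\Omega:\cZ_1\oplus\cF_1\oplus\cF_2^{(n_1)}\to\cZ_2\oplus\cF_2\oplus\cF_1^{(n_2)}
\end{equation}
is a contraction. The triple $(\bT,\Delta_1,\Delta_2)$ is a solution of each of them. If $\bT_1$ is pure, Lemma \ref{model} gives
\begin{equation}\label{dil}
\bT\preceq\bV_U,\qquad \Pi K=\Delta_1,\qquad \Gamma K=\Delta_2.
\end{equation}
The {\it central extension} $U_c$ is the one with $\cF_1=\cF_2=0$ and $\Omega=0$.

\begin{remark}\label{conv}
If $L$ implements $\bT\preceq\bX$, the maps $\Delta_kh\mapsto\Delta_{\bX_k}Lh$ are isometric. They identify $\cD_k$ with a subspace of $\cD_{\bX_k}$, and then $U_\bX$ extends $U_\bT$.

Suppose that both rows of $\bX$ are isometric. Testing on the vectors $\xi+\sum X_{1,i}\eta_i$, with $\xi\in\cD_{\bX_1}$ and $\eta_i\in\cD_{\bX_2}$, shows that $U_\bX$ is defined on all of $\cD_{\bX_1}\oplus\cD_{\bX_2}^{(n_1)}$. By symmetry it is onto, hence unitary. The adjoints of the entries of $\bD(U_\bX)$ are the restrictions of the $X_{1,i}^*$ to $\cD_{\bX_2}=\ker\bX_2^*$. So $\bD(U_\bX)$ is pure if $\bX_1$ is a shift.
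\end{remark}

We call $\bT$ {\it stable} if the four rows $\bT_1$, $\bT_2$, $\bD(U_c)$ and $\bD(U_c^*)$ are pure.

\begin{lemma}\label{stable}
Let $\bT_1$ and $\bT_2$ be pure. If $\Delta_1$ and $\Delta_2$ have closed range, or if one of the rows is a strict contraction, then $\bT$ is stable.
\end{lemma}

\begin{proof}
Suppose that $\Delta_2$ has closed range, and take $U=U_c$. By \eqref{dil}, $\Gamma$ is onto. Then \eqref{gam} gives $\|Q\|<1$, and $\bD(U_c)$ is pure by \eqref{01}. Together with its mirror image, this settles the first case.

Suppose that $r=\|\bT_1\|<1$. Then $\Delta_1$ is invertible, so $\bD(U_c^*)$ is pure. For $(a,b)=(\Delta_1h,(\Delta_2T_{1,i}^*h)_i)$ we have $\|b\|^2\le r^2\|h\|^2$ and $\|a\|^2\ge(1-r^2)\|h\|^2$. Hence $\|b\|\le r\|(a,b)\|$ on $\cL_1$. Since $U_c^*$ takes values in $\cL_1$, we get $\|\bD(U_c)\|\le r$. The case $\|\bT_2\|<1$ is symmetric.
\end{proof}

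\begin{lemma}\label{finite}
Let $\bT_1$ be pure, let $\cE_k=\cD_k\oplus\cF_k$, and put $m_k=\dim\cE_k$.
\begin{enumerate}
\item[(i)] If $\cF_2\ne0$ and $\cZ_1\oplus\cF_1=0$, then no co-isometric extension $U$ of $U_\bT$ has $\bD(U)$ pure.
\item[(ii)] In all other cases such an extension exists, provided that $m_2+n_2m_1\le m_1+n_1m_2<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $\Omega^*$ maps $\cF_2$ isometrically into $\cF_2^{(n_1)}$. So $\sum_{|\alpha|=l}\|D_\alpha^*\eta\|^2=\|\eta\|^2$ for all $\eta\in\cF_2$ and all $l$.

In (ii), co-isometric extensions exist by the dimension condition. For such an extension put
$$\cM=\ker(I-Q)=\ker\Gamma^*=\{\eta:\ C^*D_\alpha^*\eta=0\text{ for all }\alpha\}.$$
By \eqref{01} and finite dimensionality, $\bD(U)$ is pure if $\cM=0$. By \eqref{dil}, $\cM\subset\cF_2$, which settles the case $\cF_2=0$. The last description of $\cM$ shows that $\Omega^*\cM\subset\cM^{(n_1)}$.

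Now let $f_1,\dots,f_s$ be an orthonormal basis of $\cF_2$, and let $\nu$ be a unit vector in $\cZ_1\oplus\cF_1$. Choose the isometry $\Omega^*$ so that
$$\Omega^*f_1=\nu,\qquad\Omega^*f_t=(f_{t-1},0,\dots,0)\in\cF_2^{(n_1)}\quad(t\ge2).$$
If $\sum c_tf_t\in\cM$, then $c_1=0$ and $\sum_{t\ge2}c_tf_{t-1}\in\cM$. Repeating the argument shows that all $c_t$ vanish.
\end{proof}

\begin{theorem}\label{mult}
Let $\bT_1$ and $\bT_2$ be pure with $d_1,d_2<\infty$, and let $\delta$ be the rank of $I-\sum_{i,j}T_{1,i}T_{2,j}T_{2,j}^*T_{1,i}^*$. Then $\bT$ has a bi-shift dilation of finite multiplicities $(m_1,m_2)$ if and only if the following hold.
\begin{enumerate}
\item[(a)] $m_1\ge d_1$, $m_2\ge d_2$, and $(n_1-1)m_2=(n_2-1)m_1$.
\item[(b)] If $m_1=d_1$ and $\delta=d_1+n_1d_2$, then $m_2=d_2$.
\item[(c)] If $m_2=d_2$ and $\delta=d_2+n_2d_1$, then $m_1=d_1$.
\end{enumerate}
In that case $\bV_U$ is such a dilation for almost every unitary $\Omega$ in \eqref{om}. In particular, if $n_1,n_2\ge2$, then $\bT$ always has a bi-shift dilation of finite multiplicities.
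\end{theorem}

\begin{proof}
Note that $\delta=\dim\cL_1=\dim\cL_2$, and that the equation in (a) says $m_1+n_1m_2=m_2+n_2m_1$. Necessity follows from Remark \ref{conv}, Lemma \ref{finite}(i), and their mirror images.

Assume (a)--(c). The unitaries $\Omega$ form a connected real analytic manifold. Let $\Phi_U$ be the map $Y\mapsto\sum D_iYD_i^*$ on $B(\cE_2)$. If $\bD(U)$ is pure, then $\Phi_U^l\to0$. If it is not, $\Phi_U$ fixes $Q\ne0$. So purity is equivalent to $\det(\operatorname{id}-\Phi_U)\ne0$. This determinant is real analytic in $\Omega$, and it is not identically zero by Lemma \ref{finite}(ii). Thus $\bD(U)$ is pure for almost every $\Omega$. The same holds for $\bD(U^*)$, and Lemma \ref{model}(iv) applies.

For the last assertion take $(m_1,m_2)=t(n_1-1,n_2-1)$ with $t$ a large integer.
\end{proof}

In \cite[Section 1]{Po} it is asked whether the lifting of $\bT_2$ to the minimal isometric dilation of $\bT_1$ can always be chosen isometric. For one variable, isometric liftings are studied in \cite{BDF}. The pair $(\bS,0)$ shows that the answer is negative. For finite defects we can say exactly when such a lifting exists.

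\begin{corollary}
Let $n_1\ge2$, let $\bT_1$ be pure, and let $d_1,d_2<\infty$. Then $\bT$ has a dilation $(\bS\otimes I_{\cD_1},\psi(\bR))$ with $\psi(\bR)$ isometric if and only if $\cZ_1\ne0$ or $\cZ_2=0$.
\end{corollary}

\begin{proof}
Take $\cF_1=0$. Take $\cF_2$ of large finite dimension if $\cZ_1\neq0$, and $\cF_2=0$ if $\cZ_2=0$. Lemmas \ref{finite}(ii) and \ref{model}(iii) give the dilation. Conversely, such a dilation yields a unitary extension $U$ with $\cF_1=0$ and $\bD(U)$ pure, by Remark \ref{conv}. If $\cZ_1=0$, then $\cF_2=0$ by Lemma \ref{finite}(i), and \eqref{om} gives $\cZ_2=0$.
\end{proof}

\section{Optimal And\^o type inequalities on noncommutative varieties}

In this section, we construct the optimal dilation and prove the main theorem.

Let $\bX$ be a pair on $\cK$. Consider the subspaces that are invariant under all $X_{k,i}^*$ and on which the compression of $\bX$ belongs to $\bP_J$. Their closed span $\cK^J$ is again such a subspace. Indeed, the condition $\sum_{|\alpha|=l}\|X_{k,\alpha}^*x\|^2\to0$ defines a closed subspace, and the adjoint of the functional calculus commutes with restriction to co-invariant subspaces. We write $\bX^J$ for the compression of $\bX$ to $\cK^J$. If $\bX$ is a bi-shift, then simply
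$$\cK^J=\cK\ominus\overline{\operatorname{span}}\,\{f(\bX_k)\cK:\ f\in J_k,\ k=1,2\}.$$

The plan is to add to the And\^o isometry two auxiliary spaces, one built from each ideal. They are coupled so that no solution in $\bP_J$ can have a component in them. The spaces $\cZ_1$ and $\cZ_2$, which carry all the freedom in the choice of a dilation, are then connected to the auxiliary spaces only.

\begin{lemma}\label{theta}
Let $J\ne0$ be a WOT-closed two-sided ideal of $F_n^\infty$. There are a vector $\theta\in\overline{JF^2(H_n)}$ and a closed subspace $\cS\subset F^2(H_n)$, invariant under all $S_i^*$, such that
$$\{S_\alpha\theta\}_\alpha\text{ is orthonormal},\qquad 1\in\cS,\qquad\theta\perp\cS,\qquad S_i^*\theta\in\cS\quad(1\le i\le n).$$
If $n\ge2$ and $J$ contains a nonzero polynomial, then $\dim\cS$ can be any sufficiently large integer.
\end{lemma}

\begin{proof}
The restriction of $\bS$ to $\overline{JF^2(H_n)}$ is a nonzero shift. So this subspace contains a vector $\omega$ with $\{S_\alpha\omega\}$ orthonormal. Take $\theta=S_1\omega$, and let $\cS$ be the closed span of $1$ and all the vectors $S_\alpha^*\omega$, including $\omega$. Then $\theta\perp1$ and $\langle\theta,S_\alpha^*\omega\rangle=\langle S_\alpha S_1\omega,\omega\rangle=0$. The other properties are clear.

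Suppose that $n\ge2$ and that $q\in J$ is a nonzero polynomial of degree $m$. Let $\omega$ be the normalization of $S_1^mS_2q(\bS)1$. Every word in its support has $g_2$ in position $m+1$. For $1\le|\alpha|\le m$, every word in the support of $S_\alpha\omega$ has $g_1$ in that position. For $|\alpha|>m$, the two supports are disjoint by length. Hence $\{S_\alpha\omega\}$ is orthonormal, and now $\cS$ is finite dimensional. Adjoining $S_2\omega,\dots,S_2^s\omega$ to $\cS$ keeps all the required properties and raises the dimension by $s$.
\end{proof}

Fix nonzero ideals $J_1,J_2$ and a pair $\bT\in\bP_J$ on $\cH$. For $k=1,2$, choose $\theta_k$ and $\cS_k\subset F^2(H_{n_k})$ as in Lemma \ref{theta}. Write $1_k$ for the vector $1\in\cS_k$, and put $\cS_k^\circ=\cS_k\ominus\CC1_k$. Let $E$ be an isometry on a Hilbert space $\cG$, and set
$$\cF_2=\cS_1\otimes\cG,\qquad\cF_1=\cS_2\otimes\cG.$$
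The map $(\eta_i)_i\mapsto\sum_i(S_i\otimes I)\eta_i$ identifies $\cF_2^{(n_1)}$ with $(\bigoplus_iS_i\cS_1)\otimes\cG$. The space $\bigoplus_iS_i\cS_1$ contains $\cS_1^\circ\oplus\CC\theta_1$. With this identification and its mirror image, define $\cR_1$ and $\cR_2$ by
\begin{align*}
\cF_1\oplus\cF_2^{(n_1)}&=\big[(1_2\otimes\cG)\oplus(\cS_2^\circ\otimes\cG)\big]\oplus\big[(\cS_1^\circ\otimes\cG)\oplus(\theta_1\otimes E\cG)\oplus\cR_1\big],\\
\cF_2\oplus\cF_1^{(n_2)}&=\big[(1_1\otimes\cG)\oplus(\cS_1^\circ\otimes\cG)\big]\oplus\big[(\cS_2^\circ\otimes\cG)\oplus(\theta_2\otimes E\cG)\oplus\cR_2\big].
\end{align*}
We call a unitary extension $U=U_\bT\oplus\Omega$ {\it adapted} if the following hold.
\begin{enumerate}
\item[(A1)] For $k=1,2$, $\Omega$ maps the summand $\cS_k^\circ\otimes\cG$ of the first line identically onto the same summand of the second line.
\item[(A2)] For all $g\in\cG$,
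$$\Omega(1_2\otimes g)=\frac{1_1\otimes g+\theta_2\otimes Eg}{\sqrt2},\qquad
\Omega(\theta_1\otimes Eg)=\frac{1_1\otimes g-\theta_2\otimes Eg}{\sqrt2}.$$
\item[(A3)] $\Omega\cZ_1\subset\cR_2$.
\end{enumerate}
By (A1) and (A2), $\Omega$ maps $\cZ_1\oplus\cR_1$ onto $\cZ_2\oplus\cR_2$. So (A3) is equivalent to $\Omega^*\cZ_2\subset\cR_1$. Also, inverting (A2) gives the same formulas for $\Omega^*$ with the indices interchanged. Thus the mirror image of an adapted extension is adapted.

Adapted extensions exist. Choose $\cG$ and $\cG\ominus E\cG$ of the same infinite dimension $\kappa\ge\dim\cH$. Then $\dim\cR_1=\dim\cR_2=\kappa$. Embed $\cZ_1$ in $\cR_2$ with a complement of dimension $\kappa$, and map $\cR_1$ unitarily onto the sum of that complement and $\cZ_2$.

\begin{lemma}\label{adapt}
Let $U$ be adapted.
\begin{enumerate}
\item[(i)] The operator $\Gamma^*$ maps $\cF_2$ isometrically into $F^2(H_{n_1})\otimes(1_2\otimes\cG)$. For every $g\in\cG$, the vector
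$$\Gamma^*(1_1\otimes g)-2^{-1/2}\,1\otimes(1_2\otimes g)$$
is orthogonal to $\cN_{J_1}\otimes\cE_1$.
\item[(ii)] If $\bT$ is stable, then $\bV_U$ is a bi-shift of multiplicities $(\dim\cE_1,\dim\cE_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=2^{-1/2}$. On $F^2(H_{n_1})\otimes\cG$, which contains $\cF_2$, define
$$\Theta(e_\alpha\otimes g)=S_\alpha\theta_1\otimes Eg,\qquad G=c(I-c\Theta)^{-1}=\sum_{l\ge0}c^{l+1}\Theta^l.$$
The operator $\Theta$ is an isometry that commutes with each $S_i\otimes I$. Its range lies in $\overline{J_1F^2(H_{n_1})}\otimes\cG$. The range is also orthogonal to $\cF_2$, because $\cS_1$ is co-invariant and orthogonal to $\theta_1$. So for $\eta\in\cF_2$ the vectors $\Theta^l\eta$ are pairwise orthogonal, and $\|G\eta\|=\|\eta\|$.

Let $\iota:F^2(H_{n_1})\otimes\cG\to\cK$ be the isometry $\iota(f\otimes g)=f\otimes(1_2\otimes g)$. Part (i) follows once we show that $\Gamma^*=\iota G$ on $\cF_2$.

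Let $\eta=1_1\otimes g+\eta^\circ$ with $\eta^\circ\in\cS_1^\circ\otimes\cG$. By (A1) and (A2), each $D_i^*\eta$ lies in $\cF_2$, and
$$C^*\eta=c\,1_2\otimes g,\qquad\sum_i(S_i\otimes I)D_i^*\eta=\eta^\circ+c\,\Theta(1_1\otimes g).$$
Since $G=cI+cG\Theta$, we obtain
$$1\otimes C^*\eta+\sum_iV_{1,i}\,\iota G\,D_i^*\eta
=\iota\big(c\,1_1\otimes g+G\eta^\circ+cG\Theta(1_1\otimes g)\big)=\iota G\eta.$$
By \eqref{gam}, $\Gamma^*$ satisfies the same recursion. So the difference $Z=\Gamma^*-\iota G$ satisfies $Z\eta=\sum_iV_{1,i}ZD_i^*\eta$ on $\cF_2$. Its range therefore lies in $\cC(\bV_1)=0$. This proves (i).

For (ii), recall that $\Gamma\Gamma^*=I-Q$. By (i), $Q$ vanishes on $\cF_2$, so we may regard $Q$ as an operator on $\cD_2$. Write $\bD(U_c)=[D_1^c,\dots,D_{n_1}^c]$. For $\eta\in\cD_2$, split $(\eta,0)$ into its components in $\cL_2$ and $\cZ_2$. On the first, $U^*$ agrees with $U_c^*$. The second is sent by $U^*$ into $\cR_1\subset\cF_2^{(n_1)}$ and by $U_c^*$ to zero. Hence $P_{\cD_2}D_i^*|_{\cD_2}=(D_i^c)^*$. Now $Q=\sum D_iQD_i^*$ gives
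$$Q=\sum_{|\alpha|=l}D^c_\alpha Q(D^c_\alpha)^*\le\sum_{|\alpha|=l}D^c_\alpha(D^c_\alpha)^*$$
for every $l$. By stability, $Q=0$. The mirror argument shows that $\bD(U^*)$ is pure, and Lemma \ref{model}(iv) applies.
\end{proof}

\begin{lemma}\label{kill}
Let $U$ be adapted, and let $(\bM,\Xi_1,\Xi_2)$ be a solution of $U$ with $\bM\in\bP_J$. Then $\Xi_k$ takes values in $\cD_k$ for $k=1,2$, and
\begin{equation}\label{forced}
\big(\Xi_1x,(\Xi_2M_{1,i}^*x)_i\big)\in\cL_1\qquad\text{for all }x.
\end{equation}
Consequently, $(\bM,\Xi_1,\Xi_2)$ is a solution of every contractive extension of $U_\bT$, whatever the auxiliary spaces of that extension.
\end{lemma}

\begin{proof}
Let $K_\bM$ be the Poisson kernel of $(\bM_1,\Xi_1)$. Its range lies in $\cN_{J_1}\otimes\cE_1$, and $\Xi_2=\Gamma K_\bM$ by Lemma \ref{model}(ii). Lemma \ref{adapt}(i) gives
$$\langle\Xi_2x,1_1\otimes g\rangle=\langle K_\bM x,\Gamma^*(1_1\otimes g)\rangle=2^{-1/2}\langle\Xi_1x,1_2\otimes g\rangle.$$
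The mirror argument, which uses $\bM_2\in\cV_{J_2}$, gives
$$\langle\Xi_1x,1_2\otimes g\rangle=2^{-1/2}\langle\Xi_2x,1_1\otimes g\rangle.$$
So both inner products vanish, for all $x$ and $g$.

Replacing $x$ by $M_{1,\alpha}^*x$, we see that $K_\bM x$ is orthogonal to $F^2(H_{n_1})\otimes(1_2\otimes\cG)$. This space contains $\Gamma^*\cF_2$, so $\Xi_2x\perp\cF_2$. By symmetry, $\Xi_1x\perp\cF_1$.

The vector $v$ in \eqref{forced} therefore lies in $\cD_1\oplus\cD_2^{(n_1)}=\cL_1\oplus\cZ_1$, and $Uv$ lies in $\cD_2\oplus\cD_1^{(n_2)}$. By (A3), the latter space is orthogonal to $U\cZ_1$. Hence $v\perp\cZ_1$, which proves \eqref{forced}. Equation \eqref{sol} now involves only $U_\bT$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n_1,n_2\ge1$, let $J_1$ and $J_2$ be nonzero, and let $\bT\in\bP_J$. Then $\bT$ has an analytic dilation $\bV=(\bS\otimes I,\varphi(\bR))$ with the following properties.
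\begin{enumerate}
\item[(i)] We have $\bT\preceq\bV^J\preceq\bX^J$ for every dilation $\bX$ of $\bT$ with at least one isometric row. In particular, for all analytic dilations $(\bS\otimes I,\psi_1(\bR))$ and $(\psi_2(\bR),\bS\otimes I)$ of $\bT$, and all matrix polynomials $p$,
$$\|p(\bT)\|\le\|p(\bV^J)\|\le\min\big\{\|p(\bB_1\otimes I,\psi_1(\bW_1))\|,\ \|p(\psi_2(\bW_2),\bB_2\otimes I)\|\big\}.$$
\item[(ii)] If $\|\bT_1\|<1$ or $\|\bT_2\|<1$, then $\bV$ is a bi-shift and $\bV^J$ is unitarily equivalent to $\bT$.
\item[(iii)] If $\Delta_1$ and $\Delta_2$ have closed range, or more generally if $\bT$ is stable, then $\bV$ is a bi-shift.
\item[(iv)] If $n_1,n_2\ge2$, $d_1,d_2<\infty$, and each $J_k$ contains a nonzero polynomial, then $\bV$ can be chosen to be a bi-shift of finite multiplicities.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be any adapted extension, and put $\bV=\bV_U$ and $\bM=\bV^J$. Let $\Xi_1$ and $\Xi_2$ be the restrictions of $\Pi$ and $\Gamma$ to $\cK^J$. Since $\cK^J$ is co-invariant, $(\bM,\Xi_1,\Xi_2)$ is a solution of $U$ by Lemma \ref{model}(i). So Lemma \ref{kill} applies to it. The isometry $K$ of \eqref{dil} takes values in $\cK^J$, because $\bT\in\bP_J$. Hence $\bT\preceq\bM$ and $\Xi_kK=\Delta_k$ for $k=1,2$. All these facts about $\bM$ are symmetric in the two rows.

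(i) By this symmetry we may assume that $\bX_1$ is isometric. The subspace $\cC(\bX_1)$ is invariant under both rows of $\bX$. It is orthogonal to the copy of $\cH$, since $\bT_1$ is pure. Compressing to its orthogonal complement, we may assume that $\bX_1$ is a shift.

Let $U'$ be the central extension of $U_\bX$. Apply Lemma \ref{model}(ii) to the solution $(\bX,\Delta_{\bX_1},\Delta_{\bX_2})$ of $U'$. Its Poisson kernel is unitary, so $\bX\cong\bV_{U'}$. By Remark \ref{conv}, $U'$ extends $U_\bT$. Hence $(\bM,\Xi_1,\Xi_2)$ is a solution of $U'$ by Lemma \ref{kill}. A second application of Lemma \ref{model}(ii) gives $\bM\preceq\bV_{U'}\cong\bX$. As $\bM\in\bP_J$, this means $\bM\preceq\bX^J$.

If $\bX=(\bS\otimes I_\cE,\psi_1(\bR))$, then $\bX^J$ acts on a co-invariant subspace of $\cN_{J_1}\otimes\cE$. Therefore $\bX^J\preceq(\bB_1\otimes I,\psi_1(\bW_1))$. The same holds for the second model, and the inequality follows.

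(iii) This follows from Lemmas \ref{stable} and \ref{adapt}(ii).

(ii) The same two lemmas show that $\bV$ is a bi-shift. To prove $\bM\cong\bT$, we may assume by symmetry that $\|\bT_2\|<1$. Then $\Delta_2$ is invertible. The map $h\mapsto(\Delta_1h,(\Delta_2T_{1,i}^*h)_i)$ is bounded below, since the norm of the image is at least $\|\Delta_2h\|$. So it is onto $\cL_1$. By \eqref{forced}, there is an operator $Y:\cK^J\to\cH$ with
$$\Xi_1=\Delta_1Y,\qquad\Xi_2M_{1,i}^*=\Delta_2T_{1,i}^*Y.$$
Applying $U_\bT$ gives $\Xi_2=\Delta_2Y$ as well. It follows that $YM_{1,i}^*=T_{1,i}^*Y$ and $YK=I$. Since $\bM_1$ and $\bT_1$ are pure,
$$\|x\|^2=\sum_\alpha\|\Xi_1M_{1,\alpha}^*x\|^2=\sum_\alpha\|\Delta_1T_{1,\alpha}^*Yx\|^2=\|Yx\|^2.$$
Thus $Y$ is unitary and $K=Y^{-1}$ maps $\cH$ onto $\cK^J$.

(iv) It suffices to find an adapted extension on finite dimensional spaces. Let $\cG=\CC$, $E=1$, and $(m_1,m_2)=t(n_1-1,n_2-1)$ with $t$ a large integer. By Lemma \ref{theta} we can arrange that $\dim\cS_1=m_2-d_2$ and $\dim\cS_2=m_1-d_1$. Then $\dim\cE_k=m_k$, and the two sides of \eqref{om} have the same dimension. Hence so do $\cZ_1\oplus\cR_1$ and $\cZ_2\oplus\cR_2$. Finally,
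$$\dim\cR_2=(n_2-1)(m_1-d_1)\ge\dim\cZ_1$$
for large $t$, so (A3) can be satisfied.
\end{proof}

\begin{remark}
By part (ii), every pair in $\bP_J$ with a strictly contractive row is the quotient of a bi-shift by the constraints $J_1$ and $J_2$ alone. Both ideals have to be nonzero for this. If $J_2=0$ and $\bV$ is a bi-shift, then the first row of $\bV^J$ is $\bB_1\otimes I$.
\end{remark}

\section{Sharpness, distinguished varieties, universal models}

In this section, we test Theorem \ref{main} on examples and then return to two questions from \cite{Po}. In the examples $n_1=n_2=1$, $S$ is the unilateral shift on $H^2$, and $N_l$ is the nilpotent Jordan block of size $l$.

\begin{example}\label{ex1}
{\it The improvement over \eqref{pop} is strict, and no constant factor makes up for it.}
Let $b\ne c$ be nonzero points of $\DD$, and let $T_1=N_2\oplus b$ and $T_2=N_2\oplus c$. Let $J_1,J_2$ be generated by the minimal polynomials $q_1(z)=z^2(z-b)$ and $q_2(w)=w^2(w-c)$. For $p(z,w)=q_1(z)+q_2(w)$ we have $p(\bV^J)=0$.

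Let $(S\otimes I,\psi(S))$ be any analytic dilation, with $\psi(z)=\sum z^l\psi_{(l)}$. The space of $N_2$ is embedded as the span of $e$ and $ze$ for some unit vector $e$, and $\psi(S)^*(ze)=e$. Hence $\psi_{(1)}^*e=e$. Since $\sum\|\psi_{(l)}^*e\|^2\le1$, all the other $\psi_{(l)}^*e$ vanish. Thus
\begin{equation}\label{diag}
\psi(S)^*(f\otimes e)=S^*f\otimes e,\qquad f\in H^2.
\end{equation}
Taking for $f$ the Szeg\H o kernel at $b$, we see that the first norm in \eqref{pop} is at least $|p(b,b)|=|b|^2|b-c|$. In the same way, the second is at least $|c|^2|b-c|$.
\end{example}

\begin{example}
{\it Equality can fail when neither row is strict.}
Let $\bT=(N_2,N_2)$ and $J_1=J_2=z^3H^\infty$. The computation leading to \eqref{diag} gives $(N_3,N_3)\preceq\bV^J$. For $p(z,w)=z^2$ we get $p(\bT)=0$ and $\|p(\bV^J)\|=1$.
\end{example}

\begin{example}
{\it Without a hypothesis as in (iii), there may be no bi-shift dilation at all.}
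Let $D^*$ be a forward weighted shift on $\ell^2$ whose weights lie in $(0,1)$ and have positive product. Then $D$ is not pure, and $\Lambda=(I-DD^*)^{1/2}$ has dense range. Let $\cE_1=\cE_2=\ell^2\oplus\ell^2$, and define a unitary operator by
$$U\big((\xi,\xi'),(\eta,\eta')\big)=\Big(\big(\Lambda\xi+D\eta,\ \xi'\big),\ \big(\eta',\ -D^*\xi+(I-D^*D)^{1/2}\eta\big)\Big).$$
Let $\bT$ be the compression of $\bV_U$ to the polynomials of degree at most one. On constants, $V_2^*$ acts by $(\xi,\xi')\mapsto(0,-D^*\xi)$, which has square zero. So $T_1^2=0$ and $T_2^4=0$.

In the notation of Lemma \ref{model}, $u(x_0+zx_1)=(x_0,Cx_1)$, and $C=\Lambda\oplus I$ has dense range. Hence $U_\bT$ can be identified with $U$. If $\bX$ were a bi-shift dilation of $\bT$, then by Remark \ref{conv} the operator $\bD(U_\bX)$ would be pure and its adjoint would extend $D^*\oplus0$. This is impossible.
\end{example}

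\begin{example}
{\it Part (iv) fails unless $n_1,n_2\ge2$.}
If exactly one $n_k$ equals $1$, condition (a) of Theorem \ref{mult} has no solution in positive integers. For $n_1=n_2=1$, let $\bT=(0,0)$ on $\CC$ and $J_1=J_2=z^2H^\infty$. By (ii), the optimal model is one dimensional.

Let $\bX=(S\otimes I_{\CC^m},\psi(S))$ be a bi-shift dilation, so that $\det\psi(0)=0$. The space of $\bX^J$ is isomorphic to the cokernel of $\psi^2$ on $(\CC[z]/(z^2))^m$. Let $\operatorname{diag}(z^{k_1},\dots,z^{k_m})$ be the local Smith form of $\psi^2$ at $0$. Then $\sum k_i\ge2$, so the cokernel has dimension $\sum\min\{k_i,2\}\ge2$.
\end{example}

We do not have a necessary and sufficient condition for the existence of a bi-shift dilation when the defect operators do not have closed range.

Next we consider the problem, posed in the introduction of \cite{Po}, of finding analogues of distinguished varieties in the bi-ball. For $n_1=n_2=1$, these varieties are the curves $\det(\varphi(z)-wI)=0$ of the bi-shifts $(S\otimes I,\varphi(S))$ of finite multiplicities \cite{AM}. For $n_1,n_2\ge2$, Theorem \ref{mult} provides such a bi-shift for every pure pair with finite defects. We show that it also carries an algebraic set that meets the boundary in the distinguished way.

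Let $\bV$ be a bi-shift of finite multiplicities, and let $U=U_\bV$. For $k=1,2$, let $\bA_k$ be an $n_k$-tuple of square matrices with no nontrivial common invariant subspace. We write $(\bA_1,\bA_2)\in Z(\bV)$ if the linear system \eqref{sol}, with $\bX=(\bA_1\otimes I,I\otimes\bA_2)$, is satisfied by some $(\Xi_1,\Xi_2)\neq(0,0)$. No norm conditions are imposed here, so membership is expressed by the vanishing of minors. For $n_1=n_2=1$, $Z(\bV)\cap\DD^2$ is the curve above. Let $\rho(\bA)$ be the spectral radius of the map $Y\mapsto\sum A_i^*YA_i$, that is, the square of the joint spectral radius of $\bA$.

\begin{proposition}
On $Z(\bV)$, the numbers $\rho(\bA_1)$ and $\rho(\bA_2)$ are both less than $1$, both equal to $1$, or both greater than $1$.
\end{proposition}

\begin{proof}
Suppose that $\Xi_1=0$. Then \eqref{sol} gives $\Xi_2=\sum D_i\Xi_2X_{1,i}^*$ and $\|\Xi_2x\|^2=\sum\|\Xi_2X_{1,i}^*x\|^2$. Iterating, we get
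$$\|\Xi_2x\|^2\le\Big\|\sum_{|\alpha|=l}D_\alpha D_\alpha^*\Big\|\,\|\Xi_2x\|^2.$$
Since $\bD(U)$ is pure on a finite dimensional space, $\Xi_2=0$. By symmetry, both $P_k=\Xi_k^*\Xi_k$ are therefore nonzero.

By the Perron--Frobenius theorem for positive maps \cite{EH}, there is a nonzero $Y_k\ge0$ with $\sum_iA_{k,i}^*Y_kA_{k,i}=\rho(\bA_k)Y_k$. Its kernel is invariant under $\bA_k$, so $Y=Y_1\otimes Y_2$ is positive definite. Taking norms in \eqref{sol} gives
$$P_1+\sum_iX_{1,i}P_2X_{1,i}^*=P_2+\sum_jX_{2,j}P_1X_{2,j}^*.$$
Multiplying by $Y$ and taking traces, we obtain
$$(1-\rho(\bA_2))\operatorname{tr}(YP_1)=(1-\rho(\bA_1))\operatorname{tr}(YP_2).$$
Both traces are positive, and the assertion follows.
\end{proof}

We do not prove the converse, which would recognize the sets $Z(\bV)$ from their boundary behavior, as is done in \cite{AM} for the bidisk.

Finally, it is asked in \cite[Section 2]{Po} whether the universal model of the bi-ball can be chosen with $\varphi(\bR)$ isometric. A positive answer can be read off from Solel's theorem \cite{So}, by tensoring both rows of an isometric dilation with the unilateral shift. Our results give a model built from pieces of finite multiplicity, and they allow constraints on both rows. The reduction to matrices is the one used for the bidisk in \cite[Section 3]{Po}.

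\begin{theorem}
Suppose that $J_1$ and $J_2$ are both generated by homogeneous polynomials (the zero ideal is allowed), or are both of finite codimension. There is a bi-shift $\bV=(\bS\otimes I_{\ell^2},\varphi(\bR))$ such that
$$\sup_{\bT\in\bP_J}\|p(\bT)\|=\|p(\bV^J)\|$$
for all matrix polynomials $p$. If $n_1,n_2\ge2$, then $\bV$ can be taken to be a direct sum of bi-shifts of finite multiplicities. If $J_1=J_2=0$, then $\|p(\bT)\|\le\|p(\bV)\|$ on the whole closed bi-ball.
\end{theorem}

\begin{proof}
We first show that the supremum can be taken over pairs on finite dimensional spaces. The class $\bP_J$ is closed under restriction to invariant subspaces, and $\|p(\bT)\|$ is the supremum of the corresponding norms over finitely generated invariant subspaces. If the ideals have finite codimension, these subspaces are finite dimensional.

In the homogeneous case, the pair $\bT\otimes N_l$, with entries $T_{k,i}\otimes N_l$, belongs to $\bP_J$ and is jointly nilpotent. So its finitely generated invariant subspaces are finite dimensional. The unit vectors $f_l=l^{-1/2}(1,\dots,1)$ satisfy $\|N_l^sf_l-f_l\|\to0$ for each $s$. Hence $\|p(\bT)\|\le\liminf_l\|p(\bT\otimes N_l)\|$.

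Using polynomials with coefficients in $\mathbb Q+i\mathbb Q$, choose a sequence of these finite dimensional pairs that computes the supremum for every $p$. Each of their rows is annihilated by a nonzero ideal. By Theorem \ref{main}(iii), with $\cG=\ell^2$ in the construction, each pair has a bi-shift dilation on a separable space. If $n_1,n_2\ge2$, Theorem \ref{mult} provides one of finite multiplicities.

Let $\bV$ be the direct sum of these dilations. Then $\bV^J$ is a dilation of every pair in the sequence, and $\bV^J\in\bP_J$. This proves the equality. For the last assertion, apply it to the pure pairs $r\bT$ and let $r\to1$.
\end{proof}

\end{document}
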